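\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Piercing numbers of weighted $d$-intervals]{Vector labelings of the simplex and piercing numbers of weighted $d$-intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
We prove the conjecture of Aharoni, Kaiser, and Zerbib [\emph{Combinatorica} 37 (2017), no.~4, 555--572] that every weighted hypergraph of $d$-intervals satisfies $\tau_w\le d^2\nu_w$. The previous bound was $2d^2\nu_w$. For $d\ge4$ we obtain the stronger inequality $\tau_w\le(d^2-d+1)\nu_w$, so the unweighted bound of Tardos and Kaiser extends to arbitrary weights with no loss in the constant. Both results hold in colorful form. The proofs use the mapping degree method of Frick and Zerbib [\emph{Combinatorica} 39 (2019), no.~3, 627--637], with labels that distinguish the left end of an interval from the rest of it.
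\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A classical theorem of Gallai says that a finite family of closed intervals with no $k+1$ pairwise disjoint members can be pierced by $k$ points. For unions of several intervals the strongest known analogs of this fact come from topology. They can be derived from the KKM theorem~\cite{KKM} and its extensions by Shapley~\cite{shapley} and Komiya~\cite{komiya}; see the survey~\cite{survey}.

Throughout, a \emph{$d$-interval} is a nonempty subset of $\R$ with at most $d$ connected components, each a compact interval, and a \emph{hypergraph of $d$-intervals} is a finite family $H$ of such sets, called \emph{edges}. We write $\nu(H)$ for the largest size of a \emph{matching}, that is, of a family of pairwise disjoint edges, and $\tau(H)$ for the least number of points needed to pierce all edges. Building on a topological approach that Tardos introduced for $d=2$, Kaiser proved the following.

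\begin{theorem}[Tardos~\cite{tardos}, Kaiser~\cite{kaiser}]
\label{thm:kaiser}
If $H$ is a hypergraph of $d$-intervals, then $\tau(H)\le(d^2-d+1)\nu(H)$.
\end{theorem}

Alon~\cite{alon} gave an elementary proof with the constant $2d^2$, and examples of Matou\v{s}ek~\cite{matousek} show that the constant must be $\Omega(d^2/\log d)$. Frick and Zerbib~\cite{FZ} deduced a colorful version of Theorem~\ref{thm:kaiser} from a colorful extension of Komiya's theorem.

In this note we treat the weighted problem. Let $w$ assign a positive integer to each edge of~$H$. A \emph{$w$-cover} is a multiset of points of which every edge $h$ contains at least $w(h)$, counted with multiplicity. Let $\tau_w(H)$ be the least size of a $w$-cover, and let $\nu_w(H)$ be the largest total weight of a matching. Aharoni, Kaiser, and Zerbib~\cite{AKZ} proved that $\tau_w\le 2d^2\nu_w$, both by Alon's method and by the KKMS theorem. To our knowledge this bound has not been improved since. They suggested that the unweighted bounds should survive the introduction of weights, and made the following conjecture.

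\begin{conjecture}[Aharoni, Kaiser, and Zerbib~{\cite[Conjecture~1.10]{AKZ}}]
\label{conj:AKZ}
Every weighted hypergraph of $d$-intervals satisfies $\tau_w\le d^2\nu_w$.
\end{conjecture}

They noted that it holds when all edges pairwise intersect. It also holds for $d=1$, since interval matrices are totally unimodular. Our main result settles the conjecture, and for $d\ge4$ it reaches the constant of Theorem~\ref{thm:kaiser}.

\begin{theorem}
\label{thm:main}
Let $H$ be a hypergraph of $d$-intervals with weight function $w$, where $d\ge2$.
\begin{enumerate}[1.]
\item There is a matching $M$ in $H$ such that
\[
\tau_w(H)\le\sum_{h\in M}d\,\bigl(2w(h)+d-2\bigr).
\]
In particular, $\tau_w(H)\le d^2\nu_w(H)$ and $\tau_w(H)\le 2d\,\nu_w(H)+d(d-2)\,\nu(H)$.
\item If $d\ge4$, then $\tau_w(H)\le(d^2-d+1)\,\nu_w(H)$.
\end{enumerate}
\end{theorem}

The bound $d^2\nu_w$ follows from the displayed one because $2w+d-2\le dw$ whenever $d\ge2$ and $w\ge1$. The last inequality in the first part shows that the quadratic term is paid once per edge, while each unit of weight costs only $2d$. This coefficient cannot be lowered below $2d-2$; see Remark~\ref{rem:example}.

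We prove Theorem~\ref{thm:main} in a colorful form. Given hypergraphs $H_1,\dots,H_n$, a \emph{rainbow matching} is a family of pairwise disjoint edges $h_j\in H_j$, where $j$ ranges over a subset $M$ of $[n]=\{1,\dots,n\}$.

\begin{theorem}
\label{thm:colorful}
Let $H_1,\dots,H_n$ be hypergraphs of $d$-intervals with weight functions $w_1,\dots,w_n$, and suppose that $\tau_{w_j}(H_j)\ge n$ for all $j\in[n]$.
\begin{enumerate}[1.]
\item Some rainbow matching $(h_j)_{j\in M}$ satisfies $\sum_{j\in M}d\,\bigl(2w_j(h_j)+d-2\bigr)\ge n$.
\item If $d\ge4$, then some rainbow matching $(h_j)_{j\in M}$ satisfies $\sum_{j\in M}w_j(h_j)\ge\frac{n}{d^2-d+1}$.
\end{enumerate}
\end{theorem}

To obtain Theorem~\ref{thm:main}, take $n=\tau_w(H)$ copies of~$H$. For unit weights the second part is the colorful $d$-interval theorem of~\cite{FZ}.

Our starting point is the method of Frick and Zerbib~\cite{FZ}: label the vertices of a barycentric subdivision by vectors, extend linearly, and compute a degree. The method leaves much freedom in the choice of the vectors, and we exploit this. As in~\cite{AKZ}, a point of a simplex encodes a multiset of points that cuts the line into gaps, and its label records an edge that is not pierced often enough. In~\cite{AKZ} all gaps met by the edge count equally. We instead give the first gap met by a component the value $1$, and every later gap the value~$2$. With these labels a balanced family has few intersecting pairs, and rounding it to a matching loses a factor of $d$ rather than~$2d$.

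Section~\ref{sec:labelings} contains the topological statement that we need. In Section~\ref{sec:weighted} we prove the first part of Theorem~\ref{thm:colorful}, and with it Conjecture~\ref{conj:AKZ}. The second part is proved in Section~\ref{sec:constant}.

\section{Colorful vector labelings of the simplex}
\label{sec:labelings}

Let $\Delta=\{x\in\R^n_{\ge0}: x_1+\dots+x_n=1\}$, and let $\one\in\R^n$ be the all-ones vector. In the KKMS theorem, in its colorful version by Shih and Lee~\cite{ShihLee}, and in the simplex case of the theorems in~\cite{FZ,komiya}, the label $y$ of a point $x$ lies in the cone over the smallest face containing~$x$. In other words, $y_i=0$ whenever $x_i=0$. Our labels will violate this condition when several piercing points coincide, so we relax it. For KKM theorems under general boundary conditions see Musin~\cite{musin}, and for other variants of the theorem in~\cite{FZ} see~\cite{MSOS,sparse}.

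Call a nonzero vector $y\in\R^n_{\ge0}$ \emph{admissible at $x\in\Delta$} if
\[
y_i\le y_{i+1}\quad\text{for every $i\in[n]$ with $x_i=0$},
\]
where we set $y_{n+1}=0$. Sums and convex combinations of vectors admissible at $x$ are again admissible at~$x$. The following Sperner-type statement is proved by the degree argument of~\cite{FZ}; only the treatment of the boundary is different.

\begin{theorem}
\label{thm:sperner}
Let $T$ be a triangulation of $\Delta$ in which every vertex $v$ carries a vector $y(v)$ admissible at~$v$. Then there are a facet of $T$ with vertices $v_1,\dots,v_n$ and numbers $\lambda_1,\dots,\lambda_n\ge0$ such that $\sum_j\lambda_j\,y(v_j)=\one$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Extend $y$ linearly over the faces of $T$ to a map $Y\colon\Delta\to\R^n_{\ge0}\setminus\{0\}$. If $x_i=0$, then all vertices of the smallest face of $T$ containing $x$ have $i$-th coordinate zero. Hence $Y(x)$ is admissible at $x$, and so is $F(x)=Y(x)/\|Y(x)\|_1\in\Delta$. It suffices to show that $F$ attains the barycenter $c=\frac1n\one$, since we can then take a facet containing a preimage of $c$ and rescale the barycentric coordinates of that preimage.

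Suppose that $F$ misses~$c$. Let $x\in\partial\Delta$ and $0<t\le1$, and put $q=(1-t)F(x)+tx$. We claim that $q\ne c$. Choose $i$ with $x_i=0$. If there is an index $l>i$ with $x_l>0$, take the smallest one. Admissibility gives $F(x)_i\le\dots\le F(x)_l$, and so $q_i<q_l$. If there is no such index, admissibility gives $F(x)_i=0$, and so $q_i=0$. This proves the claim.

Thus $F|_{\partial\Delta}$ is homotopic within $\Delta\setminus\{c\}$ to the inclusion of~$\partial\Delta$. After radial projection from $c$ onto $\partial\Delta$ we obtain a self-map of the sphere $\partial\Delta$ that has degree one and extends to~$\Delta$, which is impossible.
\end{proof}

Colors are introduced by barycentric subdivision, as in~\cite{FZ} and earlier in Su~\cite{su}.

\begin{theorem}
\label{thm:labels}
Suppose that for every $j\in[n]$ and $x\in\Delta$ a vector $y^{(j)}(x)$ admissible at $x$ is given. Then for every $\delta>0$ there are points $x^1,\dots,x^n\in\Delta$, pairwise at $\ell_1$-distance at most $\delta$, and numbers $\lambda_1,\dots,\lambda_n\ge0$ such that $\sum_j\lambda_j\,y^{(j)}(x^j)=\one$.
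\end{theorem}

\begin{proof}
Triangulate $\Delta$ by simplices of $\ell_1$-diameter at most $\delta$, and pass to the barycentric subdivision. Label the barycenter $v$ of a $(j-1)$-dimensional face by $y^{(j)}(v)$. Each facet of the subdivision has exactly one vertex for each $j\in[n]$, so the statement follows from Theorem~\ref{thm:sperner}.
\end{proof}

Note that no continuity in $x$ is assumed.

\section{A weighted $d$-interval theorem}
\label{sec:weighted}

For the rest of the paper let $H_j$ and $w_j$, $j\in[n]$, be as in Theorem~\ref{thm:colorful}. A \emph{run} is a nonempty set of consecutive integers in~$[n]$. To a run $I$ we attach the vector $\psi_I\in\R^n$ given by
\[
\psi_I(i)=\begin{cases}
1&\text{if } i=\min I,\\
2&\text{if } i\in I \text{ and } i>\min I,\\
0&\text{if } i\notin I.
\end{cases}
\]
The reason for this choice is the identity
\begin{equation}
\label{eq:key}
\psi_I(\min I')+\psi_{I'}(\min I)=2\qquad\text{for all runs $I,I'$ with }I\cap I'\ne\emptyset.
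\end{equation}
Indeed, the two terms are $1$ and $1$ if the minima agree, and otherwise they are $2$ and $0$ in some order.

We first use Theorem~\ref{thm:labels} to pass from $d$-intervals to a balanced family of runs.

\begin{lemma}
\label{lem:balanced}
There is a nonempty set $J\subset[n]$, and for every $j\in J$ there are an edge $h_j\in H_j$, a number $\lambda_j>0$, and a nonempty list $\cR_j$ of at most $d$ runs (repetitions allowed), with the following properties.
\begin{enumerate}[(a)]
\item The number $r_j=\sum_{I\in\cR_j}(|I|-1)$ is at most $w_j(h_j)-1$.
\item If $h_j\cap h_l\ne\emptyset$, then some run in $\cR_j$ meets some run in $\cR_l$.
\item The vectors $y_j=\sum_{I\in\cR_j}\psi_I$ satisfy $\sum_{j\in J}\lambda_jy_j=\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the finite set of all endpoints of components of edges in $H_1\cup\dots\cup H_n$. After an affine change of coordinates we have $E\subset(0,1)$. Choose $\delta>0$ so that $E\subset(\delta,1-\delta)$ and distinct points of $E$ are more than $2\delta$ apart. For $p\in\R$ let $\pi(p)$ be the point of $E$ at distance at most $\delta$ from $p$ if there is one, and let $\pi(p)=p$ otherwise. For every component $[a,b]$ of an edge,
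\begin{equation}
\label{eq:snap}
p\in[a-\delta,b+\delta]\quad\Longrightarrow\quad\pi(p)\in[a,b].
\end{equation}
Indeed, either $\pi(p)\in\{a,b\}$, or $a+\delta<p<b-\delta$.

For $x\in\Delta$ put $p_0(x)=0$ and $p_i(x)=x_1+\dots+x_i$ for $i\in[n]$. For $t\in(0,1)$ let
\[
g_x(t)=1+\bigl|\{i\in[n-1]: p_i(x)<t\}\bigr|.
\]
This is the unique index $g$ with $p_{g-1}(x)<t\le p_g(x)$; in particular $x_g>0$. With a component $[a,b]$ we associate the run
\[
I_x[a,b]=\{i\in[n]: g_x(a-\delta)\le i\le g_x(b+\delta)\}.
\]

The vector $\psi_I$ for $I=I_x[a,b]$ is admissible at~$x$. To see this, let $x_i=0$. Then $i$ is neither the first nor the last element of~$I$. So either $i\notin I$ and $\psi_I(i)=0$, or $\psi_I(i)=\psi_I(i+1)=2$.

Fix $j\in[n]$ and $x\in\Delta$. Since $\tau_{w_j}(H_j)\ge n$, the $n-1$ points $\pi(p_1(x)),\dots,\pi(p_{n-1}(x))$ are not a $w_j$-cover. Choose an edge $h=h^{(j)}(x)\in H_j$ that contains at most $w_j(h)-1$ of them, counted with multiplicity. Let $\cR^{(j)}(x)$ be the list of the runs $I_x[a,b]$, where $[a,b]$ ranges over the components of~$h$. The number $|I_x[a,b]|-1$ counts the indices $i\in[n-1]$ with $a-\delta\le p_i(x)<b+\delta$. By~\eqref{eq:snap} and the disjointness of the components of $h$,
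\begin{equation}
\label{eq:count}
\sum_{I\in\cR^{(j)}(x)}(|I|-1)\le w_j(h)-1.
\end{equation}

Apply Theorem~\ref{thm:labels} to the admissible vectors $y^{(j)}(x)=\sum_{I\in\cR^{(j)}(x)}\psi_I$ and the number~$\delta$. We obtain points $x^j$ and coefficients $\lambda_j$. Let $J=\{j:\lambda_j>0\}$, $h_j=h^{(j)}(x^j)$, and $\cR_j=\cR^{(j)}(x^j)$. Then (c) holds, and (a) is~\eqref{eq:count}.

For (b), suppose that a component $[a,b]$ of $h_j$ meets a component $[a',b']$ of $h_l$, so that $a\le b'$ and $a'\le b$. We have $|p_i(x^j)-p_i(x^l)|\le\delta$ for all~$i$. Hence $p_i(x^j)<a-\delta$ implies $p_i(x^l)<a<b'+\delta$, and therefore $g_{x^j}(a-\delta)\le g_{x^l}(b'+\delta)$. By symmetry $g_{x^l}(a'-\delta)\le g_{x^j}(b+\delta)$. These two inequalities say that the runs $I_{x^j}[a,b]$ and $I_{x^l}[a',b']$ intersect.
\end{proof}

Fix data as in Lemma~\ref{lem:balanced}. Since $\|y_j\|_1=|\cR_j|+2r_j$, adding the coordinates in (c) gives
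\begin{equation}
\label{eq:total}
\sum_{j\in J}(d+2r_j)\lambda_j\ge n.
\end{equation}
Let $G$ be the graph on $J$ in which distinct $j$ and $l$ are adjacent if a run in $\cR_j$ meets a run in~$\cR_l$. By (b), every independent set $M$ of $G$ yields a rainbow matching $(h_j)_{j\in M}$. We write $N[j]$ for the set consisting of $j$ and its neighbors, and $f(U)=\sum_{j\in U}f_j$ for a vector $f\in\R^J$ and a set $U\subset J$.

The next lemma is a double count of endpoints, of the kind used by Gy\'arf\'as and Lehel~\cite{GL} and Alon~\cite{alon}. Their counts produce the factor $2d$, and the identity~\eqref{eq:key} is what allows us to replace it by~$d$.

\begin{lemma}
\label{lem:sparse}
Every nonempty set $U\subset J$ contains an index $j$ with $\lambda(N[j]\cap U)\le d$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and put $s_j=\sum_{I\in\cR_j}e_{\min I}$. Then
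\[
\langle s_j,y_l\rangle+\langle s_l,y_j\rangle=\sum_{I\in\cR_j}\sum_{I'\in\cR_l}\bigl(\psi_{I'}(\min I)+\psi_I(\min I')\bigr).
\]
This is always nonnegative, and by~\eqref{eq:key} it is at least $2$ if $l\in N[j]$. Consequently
\begin{align*}
\sum_{j\in U}\lambda_j\,\lambda(N[j]\cap U)
&\le\frac12\sum_{j,l\in U}\lambda_j\lambda_l\bigl(\langle s_j,y_l\rangle+\langle s_l,y_j\rangle\bigr)\\
&=\sum_{j\in U}\lambda_j\Bigl\langle s_j,\sum_{l\in U}\lambda_ly_l\Bigr\rangle
\le\sum_{j\in U}\lambda_j\langle s_j,\one\rangle
\le d\sum_{j\in U}\lambda_j,
\end{align*}
where the second inequality follows from~(c). As all $\lambda_j$ are positive, the lemma follows.
\end{proof}

For the rounding we use the fractional local ratio argument of Bar-Yehuda, Halld\'orsson, Naor, Shachnai, and Shapira~\cite{BHNSS}, whose short proof we include.

\begin{lemma}
\label{lem:ratio}
Let $G$ be any graph on a finite set $J$, and let $z\in\R^J_{\ge0}$. Suppose that every nonempty $U\subset J$ contains an index $j$ with $z(N[j]\cap U)\le1$. Then for every $u\in\R^J$ there is an independent set $M$ with $u(M)\ge\sum_{l\in J}u_lz_l$.
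\end{lemma}

\begin{proof}
The hypothesis is inherited by induced subgraphs. We use induction on $|J|$, the case $J=\emptyset$ being trivial. If $u_j\le0$ for some $j$, apply the induction hypothesis to $G-j$.

Otherwise choose $j$ with $z(N[j])\le1$. Let $u'_l=u_l-u_j$ for $l\in N[j]$, and $u'_l=u_l$ for all other~$l$. Since $u'_j=0$, the induction hypothesis gives an independent set $M'$ of $G-j$ with $u'(M')\ge\sum_{l\in J}u'_lz_l$. Put $M=M'$ if $M'$ meets $N[j]$, and $M=M'\cup\{j\}$ otherwise. Then $M$ is independent, it meets $N[j]$, and $u'(M)=u'(M')$. Hence
\[
u(M)\ge u'(M)+u_j\ge\sum_{l\in J}u'_lz_l+u_j\,z(N[j])=\sum_{l\in J}u_lz_l.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:colorful}]
By Lemma~\ref{lem:sparse} we may apply Lemma~\ref{lem:ratio} with $z_j=\lambda_j/d$. Take $u_j=d+2r_j$. By~\eqref{eq:total} we obtain an independent set $M$ of $G$ with $\sum_{j\in M}(d+2r_j)\ge n/d$. The edges $h_j$, $j\in M$, form a rainbow matching, and $d+2r_j\le2w_j(h_j)+d-2$ by~(a).
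\end{proof}

\section{The Tardos--Kaiser constant}
\label{sec:constant}

In Kaiser's proof of Theorem~\ref{thm:kaiser}, the improvement from $d^2$ to $d^2-d+1$ comes from F\"uredi's theorem~\cite{furedi} on fractional matchings in hypergraphs of rank~$d$. That theorem does not apply here, since our runs can be arbitrarily long. We use instead the observation behind it: a balanced family with at most $n$ members has large coefficients, and a member with a large coefficient leaves little room for its neighbors. See also Chan and Lau~\cite{CL}, and Anegg, Angelidakis, and Zenklusen~\cite{AAZ}, where the function $\lambda/(d-(d-1)\lambda)$ appears in the same role as below.

We keep the notation of Section~\ref{sec:weighted}, and put
\[
K=d^2-d+1,\qquad \kappa_j=\min\{d,\lambda(N[j])\}>0,\qquad z_j=\frac{\lambda_j}{\kappa_j}.
\]

\begin{lemma}
\label{lem:kappa}
For every $j\in J$ we have $\lambda_j\le1$ and $\kappa_j\le d-(d-1)\lambda_j+r_j(1-2\lambda_j)$.
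\end{lemma}

\begin{proof}
Let $I\in\cR_j$ and $i\in I$. If a run in $\cR_l$ contains $i$, then $y_l(i)\ge1$. So by (c) the sum of $\lambda_l$ over all such $l\ne j$ is at most $1-\lambda_j\psi_I(i)$. In particular $\lambda_j\le1$. Every neighbor of $j$ is counted for at least one pair $(I,i)$, and summing over these pairs gives
\[
\lambda(N[j])\le\lambda_j+|\cR_j|(1-\lambda_j)+r_j(1-2\lambda_j).
\]
Now use $|\cR_j|\le d$.
\end{proof}

\begin{lemma}
\label{lem:tangent}
If $d\ge4$, then every $j\in J$ satisfies
\[
(r_j+1)z_j\ge\frac{d^2(d+2r_j)\lambda_j-(d-1)}{K^2}.
\]
\end{lemma}

\begin{proof}
We drop the index $j$ and distinguish four cases.

Suppose that $r=0$. By Lemma~\ref{lem:kappa} we have $z\ge\lambda/(d-(d-1)\lambda)$, and the claim follows from the identity
\[
K^2\lambda-\bigl(d^3\lambda-(d-1)\bigr)\bigl(d-(d-1)\lambda\bigr)=d(d-1)(d\lambda-1)^2.
\]

Suppose that $r\ge1$ and $d\ge5$. Then $\frac{r+1}{d+2r}\ge\frac{2}{d+2}$, because $(r-1)(d-2)\ge0$. Moreover,
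\[
2K^2-d^3(d+2)=d^3(d-6)+6d^2-4d+2
\]
equals $7$ for $d=5$ and is positive for $d\ge6$. Since $z\ge\lambda/d$, we get
\[
(r+1)z\ge\frac{2(d+2r)\lambda}{d(d+2)}\ge\frac{d^2(d+2r)\lambda}{K^2}.
\]

Suppose that $r\ge2$ and $d=4$, so that $K^2=169$. Since $z\ge\lambda/4$, it suffices to check that $169(r+1)\lambda\ge64(4+2r)\lambda-12$. This is equivalent to $(87-41r)\lambda\le12$, which holds because $\lambda\le1$.

Finally, suppose that $r=1$ and $d=4$. Lemma~\ref{lem:kappa} gives $0<\kappa\le5-5\lambda$, so it suffices to check that $\frac{2\lambda}{5-5\lambda}\ge\frac{96\lambda-3}{169}$. This is equivalent to $480\lambda^2-157\lambda+15\ge0$, which holds because $157^2<4\cdot480\cdot15$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:colorful}]
We first verify that $z$ satisfies the hypothesis of Lemma~\ref{lem:ratio}. Let $U\subset J$ be nonempty. If $\kappa_l=d$ for all $l\in U$, then Lemma~\ref{lem:sparse} provides the required index. Otherwise choose $j\in U$ with $\kappa_j$ minimal. Then $\kappa_j=\lambda(N[j])$, and $z_l\le\lambda_l/\kappa_j$ for all $l\in U$. Hence $z(N[j]\cap U)\le1$.

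Apply Lemma~\ref{lem:ratio} with $u_j=r_j+1$, and let $M$ be the resulting independent set. Using (a), Lemma~\ref{lem:tangent}, inequality~\eqref{eq:total}, and $|J|\le n$, we obtain
\[
\sum_{j\in M}w_j(h_j)\ge\sum_{j\in M}(r_j+1)\ge\sum_{j\in J}(r_j+1)z_j\ge\frac{d^2n-(d-1)n}{K^2}=\frac nK.
\]
The edges $h_j$, $j\in M$, form the desired rainbow matching.
\end{proof}

\begin{remark}
We do not know whether $\tau_w\le(d^2-d+1)\nu_w$ also holds for $d=2$ and $d=3$. For $d=3$ the argument above gives $\tau_w\le\frac{70}{9}\nu_w$. Indeed, in place of Lemma~\ref{lem:tangent} one has $(r+1)z\ge\frac2{15}(3+2r)\lambda-\frac1{210}$. For $r\ge1$ this follows from $z\ge\lambda/3$, and for $r=0$ it follows from $z\ge\lambda/(3-2\lambda)$ and $168\lambda^2-44\lambda+3\ge0$.

A $d$-interval is \emph{separated} if it has one component in each of the \emph{tracks} $(t,t+1)$, $0\le t\le d-1$. For such edges Kaiser~\cite{kaiser} proved $\tau\le(d^2-d)\nu$ when $d\ge2$. The weighted analog of this refinement is not addressed by our proof.
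\end{remark}

\begin{remark}
\label{rem:example}
The coefficient $2d$ in Theorem~\ref{thm:main} is close to optimal, even for separated $d$-intervals. The following example is built from the decomposition of a complete graph into star forests due to Akiyama and Kano~\cite{AK}.

Let $d\ge3$, $m=d-1$, and $q\ge1$. For each $c\in\Z_{2m}$ we construct a class of $q$ edges. On track $t$, where $0\le t\le m-1$, choose disjoint nondegenerate intervals $L_t$ and $L_{t+m}$. For $c\in\{t,t+m\}$ let $L_c$ be the component of every edge of class $c$, and let the components of the edges of classes $c+1,\dots,c+m-1$ be distinct points of~$L_c$. On the last track choose disjoint nondegenerate intervals $L'_0,\dots,L'_{m-1}$. For $0\le c\le m-1$ let $L'_c$ be the component of every edge of class $c$, and let the components of the edges of class $c+m$ be distinct points of~$L'_c$.

These $2mq$ edges pairwise intersect, and no point lies in more than $q+1$ of them. If all edges have the same weight $W$, then $\nu=1$, $\nu_w=W$, and $\tau_w\ge(2d-2)\frac{q}{q+1}W$. Letting $W$ and then $q$ tend to infinity, we see that any inequality $\tau_w\le A\nu_w+B\nu$ with $A$ and $B$ depending only on $d$ has $A\ge2d-2$.

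The same count shows that the fractional covering number $\tau^*$ is at least $(2d-2)\frac q{q+1}$, which exceeds $d$ for large~$q$. So for $d\ge3$ the fractional bounds $\tau^*\le d\nu$ and $\tau_w^*\le d\nu_w$ proposed for separated $d$-intervals in~\cite[Conjectures~1.4 and~1.6]{AKZ} fail. The latter was suggested there as a route to the separated case of Conjecture~\ref{conj:AKZ}.
\end{remark}

\end{document}
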